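\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\lo}{\underline{u}}
\newcommand{\up}{\overline{u}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\title[Sharp estimates for deforming kernels]{Sharp Cordes-Nirenberg estimates for nonlocal equations with deforming kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We consider nonlocal Isaacs equations of order $\sigma$ whose kernels are modelled on the sections of a convex function $\phi$ and whose coefficients are within $\eta$ of a fixed measurable function. If $\phi$ is a $C^2$ solution of a Monge-Amp\`ere equation, we prove that viscosity solutions are of class $C^{1,\sigma-1-C\eta}$, where $C$ depends only on the ellipticity constant and not on $\phi$, $\sigma$ or the dimension. Examples show that a loss linear in $\eta$ does occur. We also obtain an intrinsic version of the estimate for nonsmooth $\phi$.
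\end{abstract}

\maketitle

\section{Introduction}

The value of a zero-sum game in which two players control the jumps of a random process is governed by the nonlocal Isaacs equation
\begin{equation}\label{EQ}
\mathcal{I}[u](x):=\inf_{\alpha\in\mathcal A}\sup_{\beta\in\mathcal B}\int_{\R^n}\delta(u,x,y)\,\mathcal K_{\alpha\beta}(x,y)\,dy=f(x),\quad x\in\Omega,
\end{equation}
where $\Omega\subset\R^n$ is open and $\delta(u,x,y):=u(x+y)+u(x-y)-2u(x)$. We are concerned with media in which the jumps follow the geometry of a convex function $\phi:\R^n\to\R$. Put
$$
v_\phi(y):=\phi(y)-\phi(0)-D\phi(0)\cdot y,\qquad S_r:=\{v_\phi<r^2\},
$$
and, for $\sigma\in(0,2)$ and $\Lambda\geq1$, consider the kernels
\begin{equation}\label{KER}
\mathcal K_{\alpha\beta}(x,y)=b_{\alpha\beta}(x,y)K_\phi(y),\qquad K_\phi:=\frac{2-\sigma}{v_\phi^{(n+\sigma)/2}},\qquad \Lambda^{-1}\leq b_{\alpha\beta}\leq\Lambda .
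\end{equation}
The coefficients are merely measurable. We assume that, for some $\eta>0$ and $b\in L^\infty(\R^n)$,
\begin{equation}\label{CLOSE}
|b_{\alpha\beta}(x,y)-b(y)|\leq\eta\quad\mbox{for all }\alpha,\ \beta,\ x\in\Omega,\ y\in\R^n .
\end{equation}

This problem was studied by dos Prazeres, Sobral and Urbano in \cite{PSU}, for $\sigma\geq\sigma_0>1$ and $\phi\in C^2(\R^n)$ satisfying
\begin{equation}\label{MA}
0<\gamma\leq\det D^2\phi\leq\Gamma\quad\mbox{in }\R^n .
\end{equation}
Under the additional hypothesis that
\begin{equation}\label{A1}
\int_{\R^n}\frac{|y|^{1+\alpha_1}}{1+v_\phi(y)^{(n+\sigma_0)/2}}\,dy<\infty\quad\mbox{for some }\alpha_1<\sigma_0-1,
\end{equation}
they show that solutions are $C^{1,\alpha_0}$ for $0<\alpha_0<\min\{\alpha_*,\alpha_1\}$, provided $\eta$ is below a threshold given by a compactness argument. Here $\alpha_*$ is the small exponent found by Kriventsov in \cite{K}.

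We determine how much regularity is lost for a given $\eta$, up to a constant factor. Our first result (Theorem \ref{MAIN}) is that, without \eqref{A1}, solutions are $C^{1,\alpha_0}$ whenever
\begin{equation}\label{RANGE}
0<\alpha_0\leq\sigma-1-C_*\Lambda\eta,\qquad C_*:=\min\{C_0\Lambda^2,\,C_n\},
\end{equation}
where $C_0$ is an absolute constant and $C_n$ depends only on $n$. Thus the exponent can be chosen independently of $\phi$, $\gamma$, $\Gamma$, and even of the dimension. In the opposite direction (Theorem \ref{SHARP}), for $n\geq2$, $\Lambda\geq2$ and $\Lambda\eta\leq1$, the conclusion fails if
$$
\alpha_0>\sigma-1-c_0\Lambda\eta ,
$$
with $c_0>0$ absolute. In particular, the endpoint $\alpha_0=\sigma-1$ is out of reach however small $\eta$ is. We also show that, if \eqref{CLOSE} is dropped, solutions need not be Lipschitz, even in the plane. This contrasts with the planar theory for second order equations \cite{N}, recently extended to the linearized Monge-Amp\`ere equation by Wang and Zhou \cite{WZ}.

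If $\phi\in C^2$, the small sections are nearly homothetic ellipsoids. This is no longer so for Aleksandrov solutions of \eqref{MA}, and then the operator may have different orders in different directions. We cover this case too (Theorem \ref{INTRINSIC}). For every $\sigma\in(0,2)$ and every convex $\phi$ with $\det D^2\phi\leq\Gamma$ for which the operator makes sense, we prove the interior estimate
$$
|\delta(u,x,y)|\leq C\,v_\phi(y)^{\theta\sigma/2},\qquad\mbox{provided }\ \theta(1-\theta)\geq C_n\Lambda\eta .
$$
At this level of generality, a Euclidean gradient estimate is false (Remark \ref{WANG}).

Estimates under a smallness condition on the coefficients go back to Cordes \cite{Co} and Nirenberg. For nonlocal equations they were obtained by Caffarelli and Silvestre in \cite{CS2}, on the basis of \cite{CS1}, and were extended to rough kernels in \cite{K}; see also \cite{Se}. Deforming kernels were introduced by Caffarelli, Teymurazyan and Urbano in \cite{CTU}, and the corresponding local problem is treated in \cite{GN}. Besides \cite{PSU}, the closest work is that of Fern\'andez-Real and Ros-Oton \cite[Theorem 1.1]{FR}. They prove an a priori $C^\tau$ estimate, for each $\tau<\sigma$, for classical solutions of linear equations with possibly singular kernels of a single order $\sigma$, under a smallness condition that depends in an unspecified way on $n$, $\sigma$, $\tau$ and the ellipticity. For $\phi\in C^2$, the purely qualitative statement that each $\alpha_0<\sigma-1$ is attained for small $\eta$ is therefore to be expected from known methods, once the kernels are truncated. To our knowledge, the sharp rate, its independence of the dimension, and the estimate for nonsmooth $\phi$ are new.

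We use neither a blow-up argument nor a Harnack inequality. Regularity is measured by the size of $w-R_tw$, where $R_t=(I-tL)^{-1}$ and $L$ is the operator with coefficient $b$. Touching a solution $w$ with $R_tw$ bounds this quantity in terms of a small multiple of itself, which yields an a priori estimate. To reach viscosity solutions of a local problem, we insert a smooth function between a global subsolution and a global supersolution that both agree with $u$ in the interior. This step is inspired by Ilmanen's lemma (see \cite{FZ}) and by the Lewy-Stampacchia inequality \cite{LS}. What remains is to bound the perturbation applied to $R_t^2$, and we do so by probabilistic arguments. Splitting the generator in order to obtain smoothing estimates is a known device; see \cite{SSW}, and \cite{KP} for its use in obtaining dimension-free constants.

We do not identify the best numerical constant in \eqref{RANGE}, and we do not claim that the power of $\Lambda$ in the dimension-free bound is optimal.

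Section \ref{S2} contains the definitions and two estimates for the reference operator. The approximation by smooth functions is carried out in section \ref{S3} and the regularity theorems are proved in section \ref{S4}. The examples are in section \ref{S5}.

\section{Preliminaries, definitions and kernel estimates}\label{S2}

We write $\|w\|:=\sup_{\R^n}|w|$ and let $C_b^\infty$ be the space of smooth functions that are bounded together with all their derivatives. For a linear operator $T$, we set $\|T\|:=\sup\{\|Tg\|:g\in C_b^\infty,\ \|g\|\leq1\}$, and we put $\delta_yw:=\delta(w,\cdot,y)$. The symbols $C_n$ and $c_n$ denote positive constants depending only on $n$, which may change from line to line. The function $f$ is bounded and $\|f\|_{L^\infty(\Omega)}$ denotes $\sup_\Omega|f|$. Truncating $b$ does not affect \eqref{CLOSE}, so we always assume $\Lambda^{-1}\leq b\leq\Lambda$.

\begin{definition}
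A bounded Borel function $u:\R^n\to\R$, continuous in $\Omega$, is a viscosity subsolution of \eqref{EQ} if the following holds. Whenever $\varphi$ is $C^2$ and touches $u$ strictly from above at $x$ in a ball $\overline B_r(x)\subset\Omega$, the function $\tilde\varphi$, equal to $\varphi$ in $B_r(x)$ and to $u$ elsewhere, satisfies $\mathcal I[\tilde\varphi](x)\geq f(x)$. Supersolutions are obtained by reversing the inequalities, and a solution is required to have both properties.
\end{definition}

A kernel $K\geq0$, not necessarily even, is \emph{admissible} if
$$
[K]:=\int_{\R^n}\min\{1,|y|^2\}K(y)\,dy<\infty .
$$
We identify it with the operator $Lw=\int\delta_yw\,K(y)\,dy$ and recall some standard facts (see \cite{Sa}). The operator $L$ generates the semigroup $P_t$ of the symmetric L\'evy process with L\'evy measure $(K(y)+K(-y))\,dy$, and the semigroup of a sum of kernels is the product of their semigroups. The resolvent $R_t:=(I-tL)^{-1}$ satisfies
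\begin{equation}\label{RES}
R_t=\int_0^\infty e^{-s}P_{ts}\,ds,\qquad R_t^2=\int_0^\infty se^{-s}P_{ts}\,ds .
\end{equation}
Both $P_t$ and $R_t$ are convolutions with symmetric probability measures. We have $I-R_t=-tLR_t$ on $C_b^\infty$ and, on bounded functions,
\begin{equation}\label{RESID}
(I-R_s)R_t=\frac st\,R_s(I-R_t),\qquad R_s-R_t=\Big(1-\frac st\Big)R_s(I-R_t).
\end{equation}

\begin{definition}
Let $\cL$ be a family of admissible operators and $F\geq0$. We write $M^+_\cL u\geq-F$ in $\Omega$ if $\sup_{L'\in\cL}L'\varphi(x)\geq-F$ whenever $\varphi\in C_b^\infty$ and $u-\varphi$ attains its maximum over $\R^n$ at $x\in\Omega$. We write $M^-_\cL u\leq F$ if $M^+_\cL(-u)\geq-F$.
\end{definition}

The first lemma allows us to modify the kernels away from the origin.

\begin{lema}\label{TRUNC}
Let $u$ be a viscosity solution of \eqref{EQ} and let $\rho,N>0$. Suppose that, for all $x\in\Omega$, $\alpha$ and $\beta$, the family $\cL$ contains a kernel $K'$ such that
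$$
K'=\mathcal K_{\alpha\beta}(x,\cdot)\ \mbox{ in }B_\rho,\qquad [K']\leq N,\qquad\|K'-\mathcal K_{\alpha\beta}(x,\cdot)\|_{L^1(\R^n)}\leq N .
$$
Then $M^+_\cL u\geq-F$ and $M^-_\cL u\leq F$ in $\Omega$, with $F=\|f\|_{L^\infty(\Omega)}+4N\|u\|$.
\end{lema}

\begin{proof}
Let $u\leq\varphi\in C_b^\infty$, with equality at $x\in\Omega$. For small $r<\min\{1,\rho\}$, let $\tilde\varphi=\varphi+|\cdot-x|^4$ in $B_r(x)$ and $\tilde\varphi=u$ elsewhere. For some $\alpha$ and $\beta$,
$$
\int\delta(\tilde\varphi,x,y)\mathcal K_{\alpha\beta}(x,y)\,dy\geq-\|f\|_{L^\infty(\Omega)}-r .
$$
Since $|\delta(\tilde\varphi,x,y)|\leq4\|u\|$ for $|y|\geq\rho$, the corresponding $L'\in\cL$ satisfies
$$
-F-r\leq L'\tilde\varphi(x)\leq L'\varphi(x)+2Nr^2 .
$$
Let $r\to0$. The second inequality is proved in the same way.
\end{proof}

We need the two classical volume bounds for sections (see \cite{F}), each of which uses only one half of \eqref{MA}.

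\begin{lema}\label{VOL}
If $\det D^2\phi\leq\Gamma$ in the Aleksandrov sense and $S_r$ is bounded, then $|S_r|\geq c_n\Gamma^{-1/2}r^n$. If $\det D^2\phi\geq\gamma$, then $|S_r|\leq C_n\gamma^{-1/2}r^n$.
\end{lema}

\begin{proof}
By John's lemma, after a linear map with determinant one, $\operatorname{diam}(S_r)^n\leq C_n|S_r|$. Aleksandrov's maximum principle for $v_\phi-r^2$ then gives $r^{2n}\leq C_n\Gamma|S_r|^2$. For the second bound, let $E\subset S_r$ be an ellipsoid. Compare $v_\phi-r^2$ with the convex quadratic polynomial that vanishes on $\partial E$ and has Hessian determinant $\gamma$. This gives $r^2\geq c_n\gamma^{1/n}|E|^{2/n}$, and John's lemma concludes.
\end{proof}

Let now $\phi$ be any convex function, with $D\phi(0)$ a subgradient, and suppose $K_\phi$ is admissible. The open convex sets $S_r$ then have finite measure and hence are bounded. Moreover,
\begin{equation}\label{LAYER}
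K_\phi=\int_0^\infty\frac{\mathbf 1_{S_r}}{|S_r|}\,\mu(dr),\qquad\mu(dr):=(2-\sigma)(n+\sigma)\frac{|S_r|}{r^{n+\sigma+1}}\,dr .
\end{equation}
Our first kernel estimate uses nothing about the sections but their convexity.

\begin{proposition}\label{CONVEX}
Let $K\geq\lambda K_\phi$ be admissible, with $\lambda>0$. Then, for all $t>0$,
\begin{equation}\label{CONVEXEST}
\int_0^\infty\sup_{y\in S_r}\|\delta_yR_t^2\|\,\mu(dr)\leq\frac{C_n}{\lambda t}.
\end{equation}
In particular, $\int\|\delta_yR_t^2\|K_\phi(y)\,dy\leq C_n/(\lambda t)$.
\end{proposition}

\begin{proof}
By \eqref{RES}, it is enough to prove \eqref{CONVEXEST} with $P_{2t}$ in place of $R_t^2$. By monotone convergence, we may also restrict $r$ to a compact interval $J\subset(0,\infty)$.

Let $z_r$ and $A_r$ be the barycenter and the covariance matrix of the uniform distribution on $S_r$. By \cite[Theorem 4.1]{KLS},
\begin{equation}\label{KLSEQ}
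z_r+A_r^{1/2}B_1\subset S_r\subset z_r+(n+1)A_r^{1/2}B_1 .
\end{equation}
Fix a radial probability density $\psi=\zeta^2$, with $\zeta\in C_c^\infty(B_1)$, and a random vector $Z$ with this density. By \eqref{KLSEQ}, the density $\psi_r$ of $z_r+A_r^{1/2}Z$ is at most $C_n\mathbf 1_{S_r}/|S_r|$. Hence
$$
K\geq K_J:=c_n\lambda\int_J\psi_r\,\mu(dr).
$$
Let $P^J_t$ be the semigroup of $K_J$ and put $d_yw:=w(\cdot+y)-w$. Since $\delta_y=-d_yd_{-y}$ and the semigroup of $K-K_J$ is a contraction,
\begin{equation}\label{SQUARE}
\|\delta_yP_{2t}\|\leq\|\delta_yP^J_{2t}\|\leq\|d_yP_t^J\|^2 .
\end{equation}

We have $P^J_tg(x)=\E\,g(x+X)$, where
$$
X=\sum_i\varepsilon_iz_{r_i}+\sum_iA_{r_i}^{1/2}Z_i .
$$
Here $\{r_i\}$ is a Poisson process on $J$ with intensity $2c_n\lambda t\,\mu$, the $\varepsilon_i$ are random signs, the $Z_i$ are copies of $Z$, and all are independent. Put $Q:=\sum_iA_{r_i}$ and let $\bar Pg(x)$ be the conditional expectation of $g(x+X)$ given the $r_i$ and the $\varepsilon_i$. We claim that
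\begin{equation}\label{TRACE}
\|d_y\bar P\|^2\leq C_n\tr\big((Q+A_r)^{-1}A_r\big)\quad\mbox{for }y\in S_r .
\end{equation}
If the process has no points, the trace equals $n$ and there is nothing to prove. Otherwise $Q$ is invertible and we argue as in the proof of Stam's inequality \cite{St}. The vectors $e_i:=A_{r_i}^{1/2}Q^{-1}y$ satisfy $\sum A_{r_i}^{1/2}e_i=y$ and $\sum|e_i|^2=Q^{-1}y\cdot y$. Integrating by parts in each $Z_i$,
$$
y\cdot\nabla\bar Pg(x)=-\E_Z\Big[g(x+X)\sum_ie_i\cdot\frac{\nabla\psi}{\psi}(Z_i)\Big].
$$
The summands are independent and centered, with variance at most $C_n|e_i|^2$. Therefore
$$
\|d_y\bar P\|^2\leq\min\{4,\,C_nQ^{-1}y\cdot y\}.
$$
Since both $0$ and $y$ lie in $S_r$, \eqref{KLSEQ} gives $Q^{-1}y\cdot y\leq4(n+1)^2\ell$, where $\ell$ is the largest eigenvalue of $A_r^{1/2}Q^{-1}A_r^{1/2}$. The trace in \eqref{TRACE} is at least $\ell/(1+\ell)\geq\frac12\min\{1,\ell\}$, and the claim follows.

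By \eqref{SQUARE}, \eqref{TRACE} and Jensen's inequality,
$$
\sup_{y\in S_r}\|\delta_yP_{2t}\|\leq C_n\,\E\tr\big((Q+A_r)^{-1}A_r\big).
$$
Finally, we use the Mecke formula \cite[Theorem 4.1]{LP}: for a Poisson process $\Pi$ with intensity $m$ and $G\geq0$, one has $\E\sum_{r\in\Pi}G(r,\Pi)=\int\E\,G(r,\Pi\cup\{r\})\,m(dr)$. It gives
$$
2c_n\lambda t\int_J\E\tr\big((Q+A_r)^{-1}A_r\big)\,\mu(dr)=\E\sum_i\tr(Q^{-1}A_{r_i})\leq n .
$$
This proves \eqref{CONVEXEST}. The last assertion follows from \eqref{LAYER}.
\end{proof}

When the sections are balls, the dimension can be removed from the estimate. Let $\sigma\in(1,2)$ and let $K_0$ be the kernel of $-(-\Delta)^{\sigma/2}$. Thus $K_0(y)=c_{n,\sigma}(2-\sigma)|y|^{-n-\sigma}$, with $c_n\leq c_{n,\sigma}\leq C_n$.

\begin{proposition}\label{ISO}
Let $\sigma\in(1,2)$ and $K=\tilde bK_0$, with $1\leq\tilde b\leq B$. There is an absolute constant $C$ such that, for all $t>0$ and $g\in C_b^\infty$ with $\|g\|\leq1$,
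\begin{equation}\label{ISO1}
\sup_{x\in\R^n}\int_{\R^n}|\delta(R_t^2g,x,y)|K_0(y)\,dy\leq\frac{CB}{t}.
\end{equation}
Moreover, $\|\delta_yR_t^2\|\leq C|y|^\sigma/t$ for all $y\in\R^n$.
\end{proposition}

\begin{proof}
All constants in this proof are absolute. Put $a=\sigma/2\in(\frac12,1)$ and let $\nu(ds)=c_as^{-1-a}ds$ be the measure on $(0,\infty)$ with $\int(1-e^{-ps})\,\nu(ds)=p^a$ for $p>0$. The constant $c_a$ is comparable to $1-a$. Let $Y_s$ be a centered Gaussian vector with covariance $2sI$. By Bochner's subordination formula,
\begin{equation}\label{SUB}
\int_{\R^n}G(y)K_0(y)\,dy=\frac12\int_0^\infty\E\,G(Y_s)\,\nu(ds),\qquad P_t^0=\int_0^\infty e^{\ell\Delta}q_t(\ell)\,d\ell .
\end{equation}
Here $P_t^0$ is the semigroup of $K_0$ and $q_t$ is the probability density on $(0,\infty)$ with Laplace transform $e^{-tp^a}$, extended by zero to $\R$.

We record two properties of $q_t$. First,
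\begin{equation}\label{MOM}
\int_0^\infty\ell^{-a}q_t(\ell)\,d\ell\leq C\int_0^\infty p^{a-1}e^{-tp^a}dp\leq\frac Ct .
\end{equation}
Second, $|\widehat q_t(\xi)|=e^{-|s_t\xi|^a}$, where
$$
s_t:=\big(t\cos(\pi a/2)\big)^{1/a},\qquad s_t^{-a}\leq\frac1{(1-a)t}.
$$
So $q_t$ is smooth and $\max q_t\leq C/s_t$. Stable densities are unimodal \cite{Y}, whence $\|q_t'\|_{L^1}=2\max q_t$. Since $q_t=q_{t/2}*q_{t/2}$, we obtain
\begin{equation}\label{DER}
\|q_t^{(j)}\|_{L^1(\R)}\leq Cs_t^{-j},\quad j=0,1,2 .
\end{equation}

As $K\geq K_0$, we can write $P_tg=P_t^0g_t$ with $\|g_t\|\leq1$. The last assertion now follows from \eqref{RES}, \eqref{SUB}, \eqref{MOM} and the bound
$$
\|\delta_ye^{\ell\Delta}\|\leq C\min\{1,|y|^2/\ell\}\leq C|y|^\sigma\ell^{-a}.
$$

By scaling, it suffices to prove \eqref{ISO1} for $R_1^2$. Fix $x$, and let $m_t(s)$ and $V_t(s)$ be the mean and the standard deviation of $\frac12\delta(P_tg,x,Y_s)$. We estimate them separately.

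Write $Y_s=\sqrt{2s}\,Z$, with $Z$ a standard Gaussian vector, and let $Z'$ be an independent copy of $Z$. Then
$$
e^{\ell\Delta}g_t(x+Y_s)=\E\big[\tilde g(\varrho Z+\sqrt{1-\varrho^2}\,Z')\,\big|\,Z\big],\qquad\varrho^2=\frac{s}{s+\ell},
$$
where $\tilde g(z)=g_t(x+\sqrt{2(s+\ell)}\,z)$. This conditional expectation multiplies the Hermite components of $\tilde g$ of degree $j$ by $\varrho^j$. Its even part has no component of degree one, so it has standard deviation at most $\varrho^2$. By Minkowski's inequality and \eqref{MOM},
\begin{equation}\label{VAR}
\int V_t\,d\nu\leq\iint\frac{s}{s+\ell}\,\nu(ds)\,q_t(\ell)\,d\ell\leq C\int\ell^{-a}q_t(\ell)\,d\ell\leq\frac Ct .
\end{equation}

As for the mean,
$$
m_t(s)=e^{s\Delta}P_tg(x)-P_tg(x)=\int_0^\infty\big(q_t(\ell-s)-q_t(\ell)\big)e^{\ell\Delta}g_t(x)\,d\ell .
$$
By \eqref{DER}, $|m_t'(0)|\leq C/s_t$ and
$$
\int\big|m_t(s)-m_t'(0)\,s\mathbf 1_{\{s<s_t\}}\big|\,\nu(ds)\leq C\int\min\{1,s^2/s_t^2\}\,\nu(ds)\leq\frac Ct .
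$$
Let $\pi_t$ be the probability measure proportional to $s^{-a}\mathbf 1_{\{0<s<s_t\}}ds$. Then
$$
m_t'(0)\,s\mathbf 1_{\{s<s_t\}}\nu(ds)=k_t\pi_t,\qquad|k_t|\leq Cs_t^{-a}\leq\frac{C}{(1-a)t}.
$$
The constant $k_t$ may be large, but $\pi_t$ varies slowly with $t$. Indeed, in total variation,
$$
\|\pi_t-\pi_1\|_{TV}=2\big(1-e^{-\frac{1-a}a|\log t|}\big)\leq4(1-a)|\log t| .
$$
Consequently,
\begin{equation}\label{MEAN}
\|m_t\nu-k_t\pi_1\|_{TV}\leq C\,\frac{1+|\log t|}{t}.
\end{equation}

Now let $w=R_1^2g$, and let $m(s)$ and $V(s)$ be the mean and the standard deviation of $\frac12\delta(w,x,Y_s)$. Integrating \eqref{VAR} and \eqref{MEAN} against $te^{-t}dt$, we find $k\in\R$ such that
$$
\int V\,d\nu\leq C,\qquad\|m\nu-k\pi_1\|_{TV}\leq C .
$$
To bound $k$ we use the operator $L$ itself. By \eqref{SUB},
$$
\Big|Lw(x)-k\int\E\,\tilde b(Y_s)\,\pi_1(ds)\Big|\leq B\int V\,d\nu+B\|m\nu-k\pi_1\|_{TV}\leq CB .
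$$
Since $\tilde b\geq1$ and $\|Lw\|=\|R_1^2g-R_1g\|\leq2$, this gives $|k|\leq CB$. The integral in \eqref{ISO1} is at most $\int(V+|m|)\,d\nu\leq C+|k|$, and the proof is complete.
\end{proof}

\section{Approximation results}\label{S3}

In this section, $L$ is any admissible operator, with resolvent $R_t$, and $\theta\in(0,1)$. We work with the seminorm
$$
[w]_\theta:=\sup_{t>0}\,t^{-\theta}\|w-R_tw\| ,
$$
which is finite on $C_b^\infty$. It controls both the perturbation and the second differences.

\begin{lema}\label{REPRO}
Let $T$ be $\delta_y$ or a difference of two admissible operators, and assume that $\|TR_s^2\|\leq\kappa/s$ for all $s>0$. Then, for $w\in C_b^\infty$ and $t>0$,
\begin{equation}\label{REP1}
\|TR_tw\|\leq\frac{12\kappa}{\theta(1-\theta)}\,t^{\theta-1}[w]_\theta .
\end{equation}
If $T=\delta_y$, we also have
\begin{equation}\label{REP2}
\|\delta_yw\|\leq\frac{48\,\kappa^\theta}{\theta(1-\theta)}\,[w]_\theta .
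\end{equation}
\end{lema}

\begin{proof}
By \eqref{RESID}, $\frac d{ds}R_s=-\frac1sR_s(I-R_s)$. Differentiating $3R_s^2-2R_s^3$, we get the Calder\'on type formula
$$
w=R_\ell^2(3I-2R_\ell)w+6\int_0^\ell R_s^2(I-R_s)^2w\,\frac{ds}s ,\quad \ell>0.
$$
The integral converges in the $C^2$ norm, because $(I-R_s)w=-sR_sLw$. Applying $T$ and letting $\ell\to\infty$,
\begin{equation}\label{CALD}
\|Tw\|\leq6\int_0^\infty\|TR_s^2\|\,\|(I-R_s)^2w\|\,\frac{ds}s .
\end{equation}
By \eqref{RESID} again, $\|(I-R_s)R_t\|\leq2\min\{1,s/t\}$. So \eqref{CALD}, applied to $R_tw$, gives
$$
\|TR_tw\|\leq12\kappa[w]_\theta\int_0^\infty\min\{1,s/t\}s^{\theta-2}ds ,
$$
which is \eqref{REP1}. For \eqref{REP2}, insert in \eqref{CALD} the bounds $\|\delta_yR_s^2\|\leq4\min\{1,\kappa/s\}$ and $\|(I-R_s)^2w\|\leq2s^\theta[w]_\theta$.
\end{proof}

For the rest of the section, $\cL$ is a family of kernels with $[K']\leq N$ which satisfies the following condition of Cordes type:
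\begin{equation}\label{CORDES}
\|(L'-L)R_t^2\|\leq\frac{\theta(1-\theta)}{24\,t}\quad\mbox{for all }t>0\mbox{ and }L'\in\cL .
\end{equation}
The next lemma is the core of the argument. Its estimate does not involve the semiconvexity constants.

\begin{lema}\label{INSERT}
Let $\lo\leq\up$ be Lipschitz functions on $\R^n$, bounded in absolute value by $H$. Assume that $\lo$ and $-\up$ are semiconvex and that
$$
M^+_\cL\lo\geq-F,\qquad M^-_\cL\up\leq F\quad\mbox{in }\R^n .
$$
Then, for every $\epsilon>0$, there is $W\in C_b^\infty$ such that
$$
\lo-\epsilon\leq W\leq\up+\epsilon,\qquad[W]_\theta\leq2H+2F+\epsilon .
$$
\end{lema}

\begin{proof}
Fix $h\in(0,1)$. We first solve the double obstacle problem
\begin{equation}\label{OBST}
w=\max\big\{\lo,\min\{R_hw,\up\}\big\}.
\end{equation}
The right-hand side is monotone in $w$ and takes values between $\lo$ and $\up$. Its iterates starting from $\lo$ therefore increase, and they have a common Lipschitz constant. Their limit is a Lipschitz solution of \eqref{OBST}, with $\lo\leq w\leq\up$. Note that
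\begin{equation}\label{TWO}
\min\{\up,R_hw\}\leq w\leq\max\{\lo,R_hw\}.
\end{equation}

Let $\chi(y)=1-e^{-|y|^2}$. Since $\lo$ is bounded and semiconvex, $\delta_y\lo\geq-C\chi(y)$. As $R_h$ averages against a symmetric measure,
$$
\lo-R_h\lo\leq CR_h\chi(0)\leq Ch\|L\chi\| .
$$
By \eqref{TWO}, $w-R_hw\leq(\lo-R_h\lo)^+$, and there is a similar lower bound in terms of $\up$. Hence $\|w-R_hw\|\leq Ah$, with $A>0$ independent of $h$.

Let $W$ be a mollification of $R_hw$, at a scale so small that $\|W-w\|\leq2Ah$. Then $W\in C_b^\infty$ and $\|W\|\leq H$. Moreover, $hLW$ is the mollification of $R_hw-w$, so $\|LW\|\leq A$. Thus
\begin{equation}\label{SMALLT}
\|W-R_tW\|\leq\min\{At,\ 2H,\ \|w-R_tw\|\}\quad\mbox{for all }t>0 .
\end{equation}

Now fix $t\geq h$ and use $\varphi=R_tW$ as a test function. Let $M=\sup(\lo-\varphi)$ and $\epsilon'>0$. Choose $z$ with $(\lo-\varphi)(z)>M-\epsilon'$, and fix $\xi\in C_c^\infty(\R^n)$ with $0\leq\xi\leq1=\xi(0)$. The function $\lo-\varphi+\epsilon'\xi(\cdot-z)$ attains its maximum at some point $x$, where $(\lo-\varphi)(x)>M-\epsilon'$. So there is $L'\in\cL$ with $L'\varphi(x)\geq-F-C\epsilon'$, where $C$ depends only on $N$ and $\xi$. Since $\lo\leq W+2Ah$ and $W-\varphi=-tL\varphi$,
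$$
M-\epsilon'\leq2Ah-tL\varphi(x)\leq2Ah+t(F+C\epsilon')+t\|(L'-L)R_tW\| .
$$
By \eqref{CORDES} and \eqref{REP1}, the last term is at most $\frac12t^\theta[W]_\theta$. We let $\epsilon'\to0$, replace $R_tW$ by $R_tw$, and argue in the same way with $\up$. The outcome is
$$
\lo-R_tw\leq E,\qquad R_tw-\up\leq E,\qquad E:=4Ah+tF+\tfrac12t^\theta[W]_\theta .
$$
On the other hand, \eqref{RESID} gives $\|R_hw-R_tw\|\leq(1-h/t)\|w-R_tw\|$. Subtracting $R_tw$ in \eqref{TWO}, we get
$$
\|w-R_tw\|\leq\max\big\{E,\ (1-h/t)\|w-R_tw\|\big\},
$$
and so $\|w-R_tw\|\leq E$.

We use this bound in \eqref{SMALLT} for $h\leq t\leq1$, the bound $At$ for $t\leq h$, and the bound $2H$ for $t\geq1$. It follows that
$$
[W]_\theta\leq\max\big\{2H,\ 4Ah^{1-\theta}+F+\tfrac12[W]_\theta\big\}.
$$
Since $[W]_\theta$ is finite, $[W]_\theta\leq2H+2F+8Ah^{1-\theta}$. It remains to take $h$ small.
\end{proof}

We can now approximate solutions of the local problem.

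\begin{lema}\label{APPROX}
Let $u$ be bounded in $\R^n$ and continuous in $\Omega$, with $M^+_\cL u\geq-F$ and $M^-_\cL u\leq F$ in $\Omega$. Let $\Omega'\Subset\Omega$. There are $W_j\in C_b^\infty$, converging to $u$ uniformly in $\Omega'$, such that
$$
\limsup_{j\to\infty}\big(\|W_j\|+[W_j]_\theta\big)\leq C(\|u\|+F),
$$
where $C$ depends only on $n$, $N$ and $\dist(\Omega',\partial\Omega)$.
\end{lema}

\begin{proof}
We may assume $\|u\|+F\leq1$. Take $\Phi\in C_b^\infty$ with $0\leq\Phi\leq3$, such that $\Phi=0$ in $\Omega'$, $\Phi=3$ outside a compact subset of $\Omega$, and $\|L'\Phi\|\leq C$ for all $L'\in\cL$. Define
$$
\lo_0:=\max\{u-\Phi,-1\},\qquad\up_0:=\min\{u+\Phi,1\}.
$$
These functions are uniformly continuous in $\R^n$ and satisfy $\lo_0\leq u\leq\up_0$, with equality in $\Omega'$.

Suppose $\lo_0-\varphi$ attains its maximum at $x\in\R^n$. If $\lo_0(x)=-1$, then $\varphi$ attains its minimum at $x$, and $L'\varphi(x)\geq0$ for all $L'$. Otherwise $x\in\Omega$ and $u-(\Phi+\varphi)$ attains its maximum at $x$. Hence $M^+_\cL\lo_0\geq-1-C$ in $\R^n$. Likewise, $M^-_\cL\up_0\leq1+C$ in $\R^n$.

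The usual sup- and inf-convolutions
$$
\lo_j(x):=\sup_z\big\{\lo_0(x+z)-j|z|^2\big\},\qquad\up_j(x):=\inf_z\big\{\up_0(x+z)+j|z|^2\big\}
$$
are Lipschitz, $\lo_j$ and $-\up_j$ are semiconvex, and
$$
\epsilon_j:=\|\lo_j-\lo_0\|+\|\up_j-\up_0\|\longrightarrow0 .
$$
They satisfy the same extremal inequalities. Indeed, if $\lo_j-\varphi$ attains its maximum at $x$ and $z$ realizes the supremum defining $\lo_j(x)$, then $\lo_0(\cdot+z)-\varphi$ also attains its maximum at $x$. We conclude by applying Lemma \ref{INSERT}, with $\epsilon=1/j$, to the ordered pair $\lo_j-\epsilon_j\leq\up_j+\epsilon_j$.
\end{proof}

\section{Regularity for variable coefficients}\label{S4}

Here are the two regularity theorems.

\begin{teo}\label{MAIN}
There are an absolute constant $C_0$ and a dimensional constant $C_n$ with the following property. Let $\sigma\in(1,2)$, let $\phi\in C^2(\R^n)$ be convex and satisfy \eqref{MA}, and assume \eqref{KER} and \eqref{CLOSE}. If
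$$
0<\alpha_0\leq\sigma-1-\min\{C_0\Lambda^2,\,C_n\}\,\Lambda\eta ,
$$
then every viscosity solution $u$ of \eqref{EQ} belongs to $C^{1,\alpha_0}_{loc}(\Omega)$ and, for every open set $\Omega'\Subset\Omega$,
$$
\|u\|_{C^{1,\alpha_0}(\Omega')}\leq C\big(\|u\|_{L^\infty(\R^n)}+\|f\|_{L^\infty(\Omega)}\big).
$$
The constant $C$ depends only on $n$, $\Lambda$, $\eta$, $\alpha_0$, $\phi$ and $\dist(\Omega',\partial\Omega)$. In particular, it stays bounded as $\sigma\to2$.
\end{teo}

\begin{teo}\label{INTRINSIC}
There is a dimensional constant $C_n$ with the following property. Let $\sigma\in(0,2)$ and let $\phi:\R^n\to\R$ be convex, with $\det D^2\phi\leq\Gamma$ in the Aleksandrov sense and $[K_\phi]\leq N<\infty$. Assume \eqref{KER} and \eqref{CLOSE}, and let $\theta\in(0,1)$ satisfy
$$
\theta(1-\theta)\geq C_n\Lambda\eta .
$$
Then, for every viscosity solution $u$ of \eqref{EQ} and every $\Omega'\Subset\Omega$,
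$$
|\delta(u,x,y)|\leq C\big(\|u\|_{L^\infty(\R^n)}+\|f\|_{L^\infty(\Omega)}\big)\,v_\phi(y)^{\theta\sigma/2}
$$
whenever $x,\,x\pm y\in\Omega'$. The constant $C$ depends only on $n$, $\sigma$, $\theta$, $\Lambda$, $\Gamma$, $N$ and $\dist(\Omega',\partial\Omega)$.
\end{teo}

The condition $[K_\phi]<\infty$ just says that the operator is finite on bounded $C^2$ functions. If $C_n\Lambda\eta\leq\frac14$, one may take $\theta=1-2C_n\Lambda\eta$.

\begin{proof}[Proof of Theorem \ref{MAIN}]
We may assume $\|u\|+\|f\|_{L^\infty(\Omega)}\leq1$ at the cost of a factor in the estimate. After a linear change of variables, we may also assume $D^2\phi(0)=2I$. This multiplies the kernels by a constant and changes $\gamma$ and $\Gamma$. Multiplying the equation by a suitable constant, the kernels become
$$
\mathcal K_{\alpha\beta}(x,y)=\Lambda b_{\alpha\beta}(x,y)\,\omega(y)K_0(y),\qquad\omega(y):=\Big(\frac{|y|^2}{v_\phi(y)}\Big)^{\frac{n+\sigma}2}.
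$$
Since $\phi\in C^2$, there is $\rho>0$, independent of $\sigma$, such that $|\omega-1|\leq\eta/\Lambda$ in $B_\rho\setminus\{0\}$. Let $L$ be the operator with kernel $K=\Lambda bK_0$, so that $K_0\leq K\leq\Lambda^2K_0$. Let $\cL$ consist of the kernels $K'$ that are equal to some $\mathcal K_{\alpha\beta}(x,\cdot)$ in $B_\rho$ and to $K$ outside $B_\rho$. Then
$$
|K'-K|\leq2\Lambda\eta\,K_0\quad\mbox{in }\R^n .
$$
The ball $B_\rho$ contains a section $S_r$. By the upper bound in Lemma \ref{VOL} and a dyadic decomposition, $\int_{\R^n\setminus S_r}K_\phi\leq C$, uniformly in $\sigma$. So Lemma \ref{TRUNC} applies, with $N$ independent of $\sigma$.

We now use Proposition \ref{ISO}, and also Proposition \ref{CONVEX} for the function $|\cdot|^2$, with $\lambda=c_{n,\sigma}$. They give
$$
\|(L'-L)R_t^2\|\leq\frac{2\Lambda\eta}{t}\min\{C'\Lambda^2,\,C_n'\},\quad L'\in\cL ,
$$
with $C'$ absolute and $C'_n$ dimensional. Put $\theta=(1+\alpha_0)/\sigma\in(\frac12,1)$, so that
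$$
\theta(1-\theta)\geq\tfrac14(\sigma-1-\alpha_0).
$$
Thus \eqref{CORDES} holds if we choose $C_0=192\,C'$ and $C_n=192\,C_n'$.

Let $W_j$ be given by Lemma \ref{APPROX}. By the last assertion of Proposition \ref{ISO} and \eqref{REP2}, for large $j$,
$$
\|W_j\|\leq C,\qquad\|\delta_yW_j\|\leq C|y|^{1+\alpha_0}\quad\mbox{for all }y\in\R^n .
$$
For $0<\alpha_0<1$, these two quantities control the norm of $C^{1,\alpha_0}(\R^n)$; see \cite[Chapter V, \S4]{Stein}. Since $W_j\to u$ uniformly in $\Omega'$, the estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{INTRINSIC}]
Let $L$ have kernel $bK_\phi\geq\Lambda^{-1}K_\phi$, and let $\cL$ consist of all the kernels $\mathcal K_{\alpha\beta}(x,\cdot)$. Lemma \ref{TRUNC} applies, with $\Lambda N$ in place of $N$. By \eqref{CLOSE} and Proposition \ref{CONVEX},
$$
\|(L'-L)R_t^2\|\leq\eta\int_{\R^n}\|\delta_yR_t^2\|K_\phi(y)\,dy\leq\frac{C_n'\Lambda\eta}{t},
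$$
so \eqref{CORDES} holds if $C_n=24\,C_n'$.

If $y\in S_r$, then $y$ belongs to all the larger sections. By \eqref{LAYER} and Lemma \ref{VOL},
$$
\mu\big((r,\infty)\big)\geq(2-\sigma)|S_r|\,r^{-n-\sigma}\geq c_n(2-\sigma)\Gamma^{-1/2}r^{-\sigma}.
$$
Therefore \eqref{CONVEXEST} gives $\|\delta_yR_t^2\|\leq Cr^\sigma/t$. By \eqref{REP2}, the functions of Lemma \ref{APPROX} satisfy $\|\delta_yW_j\|\leq Cr^{\theta\sigma}[W_j]_\theta$. Let $j\to\infty$ and then let $r^2$ decrease to $v_\phi(y)$.
\end{proof}

\begin{rem}
The constant $C$ in Theorem \ref{MAIN} has to depend on $\phi$, and not only on $\gamma$ and $\Gamma$ as is stated in \cite{PSU}. Let $n\geq2$, $\phi(y)=|Ty|^2$ with $\det T=1$, $b_{\alpha\beta}\equiv1$, and $u=w\circ T$ for a fixed $w\in C_c^\infty$ with $\nabla w(0)\neq0$. Then $u$ and $f$ are bounded independently of $T$, whereas $\nabla u(0)$ is not.
\end{rem}

\begin{rem}
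Theorem \ref{MAIN} also holds for sections centered at the point $x$, in the spirit of \cite{CTU}, that is, with $v_\phi(y)$ replaced by $\phi(x+y)-\phi(x)-D\phi(x)\cdot y$. Indeed, normalize $D^2\phi$ at a point $x_0$. By continuity of $D^2\phi$, we have $|\omega(x,y)-1|\leq\eta/\Lambda$ for $x$ near $x_0$ and $y$ small, and Lemma \ref{VOL} holds at every center. The proof above applies in a small ball around $x_0$, and finitely many such balls cover $\Omega'$. The constant $C$ then depends also on $\Omega'$.
\end{rem}

\section{Optimality}\label{S5}

The loss in Theorem \ref{MAIN} is already present for linear homogeneous equations with isotropic sections. As in the local theory \cite{Saf}, the examples are homogeneous functions, with coefficients chosen according to the sign of their second differences.

\begin{teo}\label{SHARP}
There is an absolute constant $c_0>0$ with the following property. Let $n\geq2$, $\sigma\in(1,2)$, $\phi=|\cdot|^2$, $\Omega=B_2$ and $f=0$.
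\begin{enumerate}
\item[(i)] Let $\Lambda\geq2$, $0<\eta\leq1/\Lambda$ and $\tau=\sigma-c_0\Lambda\eta$. There is a linear equation of the form \eqref{EQ}--\eqref{KER}, satisfying \eqref{CLOSE} with $b$ constant, which has a bounded viscosity solution $u$ such that
\begin{equation}\label{EXAMPLE}
u(x)=(x_1^2-x_2^2)(x_1^2+x_2^2)^{\frac\tau2-1}\quad\mbox{near the origin}.
\end{equation}
In particular, $u\notin C^{1,\alpha_0}_{loc}(B_2)$ for any $\alpha_0\in(0,1)$ with $\alpha_0>\sigma-1-c_0\Lambda\eta$.
\item[(ii)] For every $\tau\in(0,\sigma)$, there are $\Lambda$ and a linear equation of the form \eqref{EQ}--\eqref{KER} with a bounded viscosity solution satisfying \eqref{EXAMPLE}.
\end{enumerate}
\end{teo}

\begin{proof}
We start in the plane. For $\tau\in(0,\sigma)$, let $U(x)=|x|^\tau\cos2\vartheta$ in polar coordinates, and set
$$
\mathcal Ew(x):=(2-\sigma)\int_{\R^2}\frac{\delta(w,x,y)}{|y|^{2+\sigma}}\,dy,\qquad\mathcal Dw(x):=(2-\sigma)\int_{\R^2}\frac{|\delta(w,x,y)|}{|y|^{2+\sigma}}\,dy .
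$$
The functions $\mathcal EU$ and $\mathcal DU$ are continuous away from the origin and homogeneous of degree $\tau-\sigma$. Let $|x|=1$. Since $U$ is even, $\delta(U,x,y)=2U(y)-2U(x)+\delta(U,y,x)$, and so
\begin{equation}\label{FAR}
|\delta(U,x,y)-2U(y)|\leq C\quad\mbox{for all }y\in\R^2,
\end{equation}
with $C$ absolute. Thus $\delta(U,x,\cdot)$ takes both signs and $|\mathcal EU(x)|<\mathcal DU(x)$. By compactness and homogeneity, there is $\epsilon_0<1$ such that
\begin{equation}\label{RATIO}
|\mathcal EU|\leq\epsilon_0\,\mathcal DU\quad\mbox{in }\R^2\setminus\{0\}.
\end{equation}

We claim that, if $\sigma-\tau\leq\frac14$, then \eqref{RATIO} holds with $\epsilon_0=C_1(\sigma-\tau)$ for an absolute constant $C_1$. The constants in the proof of this claim are absolute. Since $\Delta U=(\tau^2-4)|x|^{\tau-2}\cos2\vartheta$, the mean of $\delta(U,x,\cdot)$ over the circle $|y|=r$ is $O((2-\tau)r^2)$ for $r\leq\frac12$. For $r\geq\frac12$ it is $O(1)$, by \eqref{FAR}, because $U$ has zero mean on circles. Hence
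$$
|\mathcal EU(x)|\leq C(2-\tau).
$$
Next, since $\tau\geq\frac34$, \eqref{FAR} shows that the mean of $|\delta(U,x,\cdot)|$ over $|y|=r$ is at least $r^\tau$ for $r\geq C$. Therefore
$$
\mathcal DU(x)\geq c\,\frac{2-\sigma}{\sigma-\tau}.
$$
If $\sigma\leq\frac74$, this also gives $\mathcal DU(x)\geq c$. If $\sigma>\frac74$, then $\tau>\frac32$. In the polar frame, $D^2U(x)$ has the entries $(\tau-4)\cos2\vartheta$ and $-2(\tau-1)\sin2\vartheta$, so $|D^2U(x)|\geq c$. By Taylor's formula, the mean of $|\delta(U,x,\cdot)|$ over $|y|=r$ is at least $cr^2$ for $r\leq c$, and again $\mathcal DU(x)\geq c$. In both cases,
$$
\mathcal DU(x)\geq c\Big(1+\frac{2-\sigma}{\sigma-\tau}\Big)=c\,\frac{2-\tau}{\sigma-\tau},
$$
which proves the claim.

Assume now \eqref{RATIO} and let $\epsilon\in(\epsilon_0,1)$. Let $\tilde U$ be the product of $U$ and a smooth cut-off function equal to $1$ in $B_1$. In $B_{1/2}\setminus\{0\}$, replacing $U$ by $\tilde U$ changes $\mathcal EU$ and $\mathcal DU$ by bounded amounts, while $\mathcal DU(x)\to\infty$ as $x\to0$. So, for some $\rho>0$,
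$$
\mathcal D\tilde U>0\quad\mbox{and}\quad|\mathcal E\tilde U|\leq\epsilon\,\mathcal D\tilde U\quad\mbox{in }B_{2\rho}\setminus\{0\}.
$$
For $x\in\R^n$, write $x'=(x_1,x_2)$ and put $u(x)=\rho^{-\tau}\tilde U(\rho x')$. Given a constant $b>0$, define, for $x\in B_2$,
$$
b_1(x,y):=b\Big(1-\frac{\mathcal E\tilde U(\rho x')}{\mathcal D\tilde U(\rho x')}\,\sign\delta(u,x,y)\Big)\quad\mbox{if }x'\neq0,
$$
and $b_1(x,y):=b$ if $x'=0$. Then $|b_1-b|\leq\epsilon b$. Integrating $|y|^{-n-\sigma}$ in $y_3,\dots,y_n$ produces a constant multiple of $|y'|^{-2-\sigma}$. Hence
$$
\int_{\R^n}\delta(u,x,y)\,b_1(x,y)K_\phi(y)\,dy=0
$$
holds classically at the points of $B_2$ with $x'\neq0$. If $x'=0$, then $\delta(u,x,te_1)=2|t|^\tau=-\delta(u,x,te_2)$ for small $t$. Since $\tau<2$, no $C^2$ function touches $u$ at $x$ from either side. So $u$ is a viscosity solution in $B_2$.

For (ii), take $b=1$ and $\Lambda=1/(1-\epsilon)$. For (i), take
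$$
b=\Lambda^{-1}+\eta,\qquad\epsilon=\frac\eta b\geq\frac{\Lambda\eta}2,\qquad c_0=\min\Big\{\frac14,\frac1{4C_1}\Big\}.
$$
Then $\epsilon_0=C_1c_0\Lambda\eta<\epsilon<1$, $|b_1-b|\leq\eta$ and $\Lambda^{-1}\leq b_1\leq3\Lambda^{-1}\leq\Lambda$.
\end{proof}

\begin{rem}\label{WANG}
For Aleksandrov solutions of \eqref{MA}, the gradient estimate fails even with constant coefficients, so Theorem \ref{INTRINSIC} has to be stated in terms of $v_\phi$. Following X.-J. Wang \cite{W}, let $n=2$ and
$$
\phi(y)=\begin{cases}|y_2|^{5/2}+y_1^2|y_2|^{-1/2}&\mbox{if }|y_1|\leq|y_2|^{3/2},\\[2pt]|y_1|^{5/3}+y_2^2|y_1|^{1/3}&\mbox{otherwise},\end{cases}
$$
with $\phi(0)=0$. A direct computation shows that $\phi$ is $C^1$ and convex, with $\frac43\leq\det D^2\phi\leq8$. Since $\phi(\lambda^{3/5}y_1,\lambda^{2/5}y_2)=\lambda\phi(y)$,
$$
\int_\R K_\phi\,dy_2=c\,|y_1|^{-1-5\sigma/6},\qquad\int_\R K_\phi\,dy_1=c'\,|y_2|^{-1-5\sigma/4}.
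$$
So $K_\phi$ is admissible for $\sigma<\frac85$. If $1<\sigma<\frac65$ and $\frac{5\sigma}6<\tau<1$, let $u(x)=\min\{1,|x_1|^\tau\}$. The integral $f=\int\delta_yu\,K_\phi(y)\,dy$ converges absolutely and is bounded and continuous. Thus $u$ is a viscosity solution of \eqref{EQ}, with $b_{\alpha\beta}\equiv1$, which is not Lipschitz. As $v_\phi(te_1)^{\sigma/2}=|t|^{5\sigma/6}$, it also shows that the power $\sigma/2$ of $v_\phi$ cannot be exceeded.
\end{rem}

\end{document}
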